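# A short proof of the Pfaffian formula for ensembles of real asymmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Sinclair showed that the correlation functions of a class of ensembles containing the real Ginibre ensemble are Pfaffians of a $2\times2$ matrix kernel. We prove this by writing down one bordered Pfaffian that depends polynomially on a parameter $t$. At $t=0$ it is the joint density, and differentiation in $t$ integrates out one point. Taylor's formula then gives the partition function and all correlation functions together. We also give short derivations of the Ginibre kernel and its bulk and edge limits.

## 1. Introduction

This paper concerns the eigenvalues of real random matrices with no symmetry imposed. The basic example is Ginibre's ensemble of $N\times N$ matrices with independent standard normal entries [9]. Lehmann and Sommers [11] and Edelman [7] found its joint eigenvalue density. Pfaffian formulas for its correlations were obtained by Forrester and Nagao [8], Sommers [15], and Borodin and Sinclair [3]. The main theorem of [3] covers general weights and all mixed real and complex correlations, and is applied there to compute four scaling limits. Our aim is a simpler proof of that theorem.

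The proofs known to us have two stages. First, the partition function of a perturbed weight is written as an $N\times N$ Pfaffian, by Sinclair's extension [13] of de Bruijn's identities [6]. The correlation functions are then extracted from this Pfaffian, whose entries are quadratic in the perturbation. In [3] the second stage uses point masses, Rains' Pfaffian Cauchy–Binet formula [12], a Fredholm Pfaffian expansion and a comparison of coefficients. Sommers and Wieczorek [16] use Grassmann integrals and diagrams. The survey [5] follows the operator method of Tracy and Widom [17].

Here neither stage is needed. We evaluate one Pfaffian at $t=0$ and compute its first derivative, using only textbook properties of Pfaffians. Sinclair's formula for the partition function comes out as the case of no points.

Several ingredients have precedents. The Pfaffian of the matrix of signs is de Bruijn's device. Kieburg and Guhr [10] use bordered moment matrices and Schur complements for averages of characteristic polynomials, reaching them through an extension of de Bruijn's identity. The parameter $t$ is a fugacity, and it is standard in statistical mechanics that differentiating in the fugacity adds a particle. Integrating out one point at a time is Dyson's method, although Dyson's integration theorem itself does not apply to these ensembles [2]. What we have not found in the literature is the direct verification that the bordered Pfaffian obeys the fugacity recursion (Proposition 3), or the proof that results.

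Sections 2 and 3 define the processes and the kernel. Section 4 states the theorem and deduces it from two propositions. Section 5 states the results for the Ginibre ensemble. Section 6 contains the remaining proofs, of which only Section 6.1 is needed for the main theorem. Appendix A treats odd $N$.

## 2. Point Processes Associated to Weights

Until Appendix A, $N$ is a positive even integer, as in [3]. Let $H$ be the open upper half plane and $\overline H=\mathbb R\cup H$. Let $\lambda$ be the sum of length on $\mathbb R$ and area on $H$. Fix a measurable weight $\phi:\mathbb C\to[0,\infty)$ with $\phi(\bar\gamma)=\phi(\gamma)$.

Let $\mathbf y$ be a list of points of $\overline H$, of which $\ell$ are real and $m$ are not. Form $\widehat{\mathbf y}$ by inserting $\bar z$ after each non-real entry $z$. With $\Delta(\gamma_1,\dots,\gamma_N)=\prod_{j<k}(\gamma_k-\gamma_j)$, set

$$
\Omega(\mathbf y)=\begin{cases}2^m\,|\Delta(\widehat{\mathbf y})|\prod_{\gamma\in\widehat{\mathbf y}}\phi(\gamma)&\text{if }\ell+2m=N,\\[2pt] 0&\text{otherwise,}\end{cases}
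\qquad
Z=\sum_{k\ge0}\frac1{k!}\int_{\overline H^k}\Omega\,d\lambda^k .
$$

We assume $0<Z<\infty$. The *point process associated to* $\phi$ is obtained from the measures $\Omega\,d\lambda^k/(k!\,Z)$ by forgetting the order of the points.

Its correlation function $R(\mathbf y)$, for $\mathbf y\in\overline H^n$, is the expected density of ordered $n$-tuples of distinct points. A configuration of $n+k$ points contains $(n+k)!/k!$ such tuples, so

$$
R(\mathbf y)=\frac1Z\sum_{k\ge0}\frac1{k!}\int_{\overline H^k}\Omega(\mathbf y\vee\mathbf v)\,d\lambda^k(\mathbf v), \tag{2.1}
$$

where $\vee$ denotes concatenation.

*Remark.* These are the processes of [3, §3], and $R(\mathbf x\vee\mathbf z)$ is the function $R_{\ell,m}(\mathbf x,\mathbf z)$ of [3, §5]. There a conjugate pair carries a single weight $w$, so $\phi=w$ on $\mathbb R$ and $\phi(z)^2=\frac12(w(z)+w(\bar z))$ elsewhere. The weight $\max\{1,|\gamma|\}^{-s}$ with $s>N$ gives the Mahler measure ensembles.

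## 3. The Matrix Kernel

Define

$$
\epsilon g(\gamma)=\begin{cases}\frac12\int_{\mathbb R}g(v)\operatorname{sgn}(v-\gamma)\,dv&\text{if }\gamma\in\mathbb R,\\[2pt] i\operatorname{sgn}(\operatorname{Im}\gamma)\,g(\bar\gamma)&\text{otherwise.}\end{cases}
$$

For polynomials $p,q$, write $\widetilde p=\phi p$ and

$$
\langle p|q\rangle=\Big(\int_{\mathbb R}+\,2\int_H\Big)\big(\widetilde p\cdot\epsilon\widetilde q-\epsilon\widetilde p\cdot\widetilde q\big)\,d\lambda .
$$

Let $q_0,\dots,q_{N-1}$ be real monic polynomials with $\deg q_n=n$, and let $\mathbf U=[\langle q_n|q_{n'}\rangle]$. In terms of the column vector $f=\sqrt2\,(\widetilde q_0,\dots,\widetilde q_{N-1})^{\mathsf T}$ and the matrix $\mathbf W=f\,(\epsilon f)^{\mathsf T}-(\epsilon f)\,f^{\mathsf T}$,

$$
\mathbf U=\mathbf U_{\mathbb R}+\mathbf U_H,\qquad \mathbf U_{\mathbb R}=\frac12\int_{\mathbb R}\mathbf W\,d\lambda,\qquad \mathbf U_H=\int_H\mathbf W\,d\lambda. \tag{3.1}
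$$

We assume only that these objects are defined: $f$ is integrable on $\mathbb R$ and $\mathbf W$ is integrable on $H$.

Let $\mathcal E(\gamma,\gamma')=\frac12\operatorname{sgn}(\gamma-\gamma')$ if both points are real, and $\mathcal E(\gamma,\gamma')=0$ otherwise. We shall see that $\mathbf U$ is invertible. The kernel of [3] is

$$
K_N(\gamma,\gamma')=\begin{bmatrix}DS_N(\gamma,\gamma')&S_N(\gamma,\gamma')\\-S_N(\gamma',\gamma)&IS_N(\gamma,\gamma')+\mathcal E(\gamma,\gamma')\end{bmatrix},
$$

where

$$
\begin{bmatrix}DS_N(\gamma,\gamma')&S_N(\gamma,\gamma')\\-S_N(\gamma',\gamma)&IS_N(\gamma,\gamma')\end{bmatrix}
=\big[f(\gamma)\ \ \epsilon f(\gamma)\big]^{\mathsf T}\,\mathbf U^{-\mathsf T}\,\big[f(\gamma')\ \ \epsilon f(\gamma')\big]. \tag{3.2}
$$

## 4. Correlation Functions as Pfaffians of the Kernel

**Theorem 1** (Borodin and Sinclair [3, §§6–7]). *We have $Z=\operatorname{Pf}\mathbf U$, and for all $y_1,\dots,y_n\in\overline H$,*

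$$
R(y_1,\dots,y_n)=\operatorname{Pf}\big[K_N(y_j,y_k)\big]_{j,k=1}^n .
$$

*Remark.* A conjugate pair may be represented by either of its members. Replacing $z$ by $\bar z$ turns the columns $(f,\epsilon f)$ into $(-i\epsilon f,-if)$. This transformation has determinant $1$, so it preserves the Pfaffian.

Put $g_t=t\,\epsilon f$ on $\mathbb R$ and $g_t=\epsilon f$ on $H$. For a list $\mathbf y\in\overline H^n$, possibly empty, let

$$
\mathbf A_t=\big[f(y_1)\ \ g_t(y_1)\ \cdots\ f(y_n)\ \ g_t(y_n)\big],\qquad
\mathbf E=\begin{bmatrix}0&0\\0&\mathcal E(y_j,y_k)\end{bmatrix}_{j,k=1}^n,
$$

and define

$$
\mathbf B_t(\mathbf y)=\begin{bmatrix}-t^2\mathbf U_{\mathbb R}-t\,\mathbf U_H&\mathbf A_t\\-\mathbf A_t^{\mathsf T}&\mathbf E\end{bmatrix},\qquad
P_t(\mathbf y)=(-1)^{N/2}\operatorname{Pf}\mathbf B_t(\mathbf y).
$$

Each entry carries one factor of $t$ for each integration in its definition.

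**Proposition 2.** $P_0(\mathbf y)=\Omega(\mathbf y)$.

**Proposition 3.** *As polynomials in $t$, with absolutely convergent integrals for the coefficients,*

$$
\frac{d}{dt}P_t(\mathbf y)=\int_{\overline H}P_t(\mathbf y\vee v)\,d\lambda(v).
$$

Both are proved in Section 6.1.

*Proof of Theorem 1.* Apply Proposition 3 $k$ times and set $t=0$. By Proposition 2, the $k$th derivative of $P_t(\mathbf y)$ at $0$ is $\int\Omega(\mathbf y\vee\mathbf v)\,d\lambda^k(\mathbf v)$. The iterated integral equals the multiple integral because $\Omega\ge0$. Taylor's formula for a polynomial and (2.1) give

$$
P_1(\mathbf y)=Z\,R(\mathbf y).
$$

For the empty list this reads $\operatorname{Pf}\mathbf U=Z$, so $\mathbf U$ is invertible. Now apply the Schur complement formula

$$
\operatorname{Pf}\begin{bmatrix}\mathbf C&\mathbf A\\-\mathbf A^{\mathsf T}&\mathbf E\end{bmatrix}=\operatorname{Pf}\mathbf C\cdot\operatorname{Pf}\big(\mathbf E+\mathbf A^{\mathsf T}\mathbf C^{-1}\mathbf A\big) \tag{4.1}
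$$

with $\mathbf C=-\mathbf U=\mathbf U^{\mathsf T}$. By (3.2) it gives $P_1(\mathbf y)=\operatorname{Pf}\mathbf U\cdot\operatorname{Pf}[K_N(y_j,y_k)]$. ∎

## 5. The Real Ginibre Ensemble and Its Limiting Correlations

Let $\kappa(\gamma)=\sqrt{\operatorname{erfc}(\sqrt2\,|\operatorname{Im}\gamma|)}$. As in [3], we start from the theorem of [11, 7]: the eigenvalues in $\overline H$ of an $N\times N$ real Ginibre matrix form the point process associated to

$$
\phi(\gamma)=e^{-\operatorname{Re}(\gamma^2)/2}\,\kappa(\gamma).
$$

The results of this section are those of [3, §8], with the corrections noted below. They can be stated through one scalar function. Given an entire function $\sigma$ on $\mathbb C^2$, put

$$
D(z,z')=-\partial_{z'}\sigma(z,z'),\qquad I(x,x')=\int_x^{x'}\sigma(\tau,x')\,d\tau+\tfrac12\operatorname{sgn}(x-x').
$$

For $x,x'\in\mathbb R$ and $z,z'\in H$, define

$$
K^\sigma(x,x')=\begin{bmatrix}D(x,x')&\sigma(x,x')\\-\sigma(x',x)&I(x,x')\end{bmatrix},\qquad
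K^\sigma(z,z')=\kappa(z)\kappa(z')\begin{bmatrix}D(z,z')&iD(z,\bar z')\\ iD(\bar z,z')&-D(\bar z,\bar z')\end{bmatrix},
$$

$$
K^\sigma(x,z)=-K^\sigma(z,x)^{\mathsf T}=\kappa(z)\begin{bmatrix}D(x,z)&iD(x,\bar z)\\-\sigma(z,x)&-i\sigma(\bar z,x)\end{bmatrix}.
$$

Finally, let $\theta_N(\zeta)=e^{-\zeta}\sum_{k=0}^{N-2}\zeta^k/k!$.

**Theorem 4.** *For the real Ginibre ensemble, $R(\mathbf y)=\operatorname{Pf}[K^{\sigma_N}(y_j,y_k)]$, where*

$$
\sigma_N(z,z')=\frac{e^{-(z-z')^2/2}}{\sqrt{2\pi}}\,\theta_N(zz')+\frac{z^{N-1}e^{-z^2/2}}{\sqrt{2\pi}\,(N-2)!}\int_0^{z'}\tau^{N-2}e^{-\tau^2/2}\,d\tau . \tag{5.1}
$$

*The corresponding function $D$ is*

$$
D_N(z,z')=\frac{z'-z}{\sqrt{2\pi}}\,e^{-(z-z')^2/2}\,\theta_N(zz'). \tag{5.2}
$$

In the next two theorems, $y_j=u\sqrt N+s_j$ with $u,s_1,\dots,s_n$ fixed, and $N\to\infty$ through even values. We write

$$
G(s,s')=\frac1\pi\exp\Big(-\frac{|s|^2}2-\frac{|s'|^2}2+s\bar s'\Big).
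$$

### 5.1 In the Bulk

**Theorem 5.** *Let $|u|<1$.*

1. *If $u$ is real and all $s_j\in\overline H$, then $R(\mathbf y)\to\operatorname{Pf}[K^\sigma(s_j,s_k)]$ with*
$$\sigma(s,s')=\frac{1}{\sqrt{2\pi}}\,e^{-(s-s')^2/2}.$$
2. *If $u\in H$ and all $s_j\in\mathbb C$, then $R(\mathbf y)\to\det[G(s_j,s_k)]$.*

In the first case $I(x,x')=\frac12\operatorname{sgn}(x-x')\operatorname{erfc}(|x-x'|/\sqrt2)$. Taking $u=0$ gives the limit at the origin.

### 5.2 At the Edge

**Theorem 6.** *Let $|u|=1$.*

1. *If $u=\pm1$ and all $s_j\in\overline H$, then $R(\mathbf y)\to\operatorname{Pf}[K^\sigma(s_j,s_k)]$ with*
$$\sigma(s,s')=\frac{e^{-(s-s')^2/2}}{2\sqrt{2\pi}}\operatorname{erfc}\Big(\frac{u(s+s')}{\sqrt2}\Big)+\frac{e^{-s^2}}{4\sqrt\pi}\operatorname{erfc}(-us').$$
2. *If $u\in H$ and all $s_j\in\mathbb C$, then*
$$R(\mathbf y)\to\det\Big[\tfrac12\,G(s_j,s_k)\operatorname{erfc}\Big(\frac{s_j\bar u+\bar s_ku}{\sqrt2}\Big)\Big].$$

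*Remark.* Theorem 6 corrects the arXiv text of [3] in three places. That text gives the bulk expression for $I$ at the real edge. It omits $\kappa$ from the second term of two real/complex entries. It also lacks the factor $\frac12$ at the complex edge, which is needed for the density to tend to $1/\pi$ on the inner side. On the real edge, see also the erratum [4].

## 6. Proofs

### 6.1 The Proofs of Propositions 2 and 3

We use three standard facts. Permuting the indices of an antisymmetric matrix multiplies its Pfaffian by the sign of the permutation. For an $N\times N$ matrix $\mathbf V$,

$$
\operatorname{Pf}\begin{bmatrix}0&\mathbf V\\-\mathbf V^{\mathsf T}&0\end{bmatrix}=(-1)^{N(N-1)/2}\det\mathbf V .
$$

Lastly, an antisymmetric matrix of even size with every entry above the diagonal equal to $1$ has Pfaffian $1$, by induction and expansion along the first row.

*Proof of Proposition 2.* Both sides are symmetric in the points. So let $\mathbf y=(x_1,\dots,x_\ell,z_1,\dots,z_m)$ with $x_1\le\dots\le x_\ell$ and $z_k\in H$. At $t=0$ the upper left block and the columns $g_0(x_j)$ vanish. Move the indices of these $\ell$ columns to the end, a permutation of sign $(-1)^{\ell(\ell-1)/2}$. This turns $\mathbf B_0(\mathbf y)$ into

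$$
\begin{bmatrix}0&\mathbf V\\-\mathbf V^{\mathsf T}&0\end{bmatrix}\oplus\big[\tfrac12\operatorname{sgn}(x_j-x_k)\big]_{j,k=1}^\ell,
$$

where

$$
\mathbf V=\big[f(x_1)\ \cdots\ f(x_\ell)\ \ f(z_1)\ \ if(\bar z_1)\ \cdots\ f(z_m)\ \ if(\bar z_m)\big].
$$

If $\ell+2m\ne N$, so that $\mathbf V$ is not square, or if two $x_j$ coincide, then the first summand is singular and $P_0=0=\Omega$.

Otherwise $\ell$ is even, the permutation has sign $(-1)^{\ell/2}$, and the summands have Pfaffians $(-1)^{N/2}\det\mathbf V$ and $(-\frac12)^{\ell/2}$. Since the $q_n$ are monic,

$$
P_0(\mathbf y)=2^{-\ell/2}\det\mathbf V=2^m\,i^m\Delta(\widehat{\mathbf y})\prod_{\gamma\in\widehat{\mathbf y}}\phi(\gamma).
$$

Finally, $i^m\Delta(\widehat{\mathbf y})\ge0$. Indeed $x_k-x_j>0$ for $j<k$, each $i(\bar z_k-z_k)$ is positive, and the remaining factors occur in conjugate pairs. ∎

*Proof of Proposition 3.* For an antisymmetric matrix $\mathbf B$ of even size $d$ and vectors $\alpha,\beta$,

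$$
\operatorname{Pf}\begin{bmatrix}\mathbf B&\alpha&\beta\\-\alpha^{\mathsf T}&0&0\\-\beta^{\mathsf T}&0&0\end{bmatrix}
=\sum_{j<k}(\beta_j\alpha_k-\alpha_j\beta_k)\,\frac{\partial\operatorname{Pf}\mathbf B}{\partial B_{jk}} . \tag{6.1}
$$

To see this, expand the left side over pairings. In a nonzero term the last two indices are paired with some $j<k\le d$. The arrangement $(j,d+2,k,d+1)$ is an even permutation of $(j,k,d+1,d+2)$, and $(j,d+1,k,d+2)$ is an odd one.

The matrix $\mathbf B_t(\mathbf y\vee v)$ has the form in (6.1), with $\mathbf B=\mathbf B_t(\mathbf y)$ and the columns

$$
\alpha=\big(f(v);\,0,\dots,0\big),\qquad
\beta=\big(g_t(v);\,0,\mathcal E(y_1,v),\dots,0,\mathcal E(y_n,v)\big).
$$

The partial derivatives in (6.1) do not involve $v$. By the chain rule it therefore suffices to show that

$$
\int_{\overline H}\big(\beta\alpha^{\mathsf T}-\alpha\beta^{\mathsf T}\big)\,d\lambda(v)=\frac d{dt}\mathbf B_t(\mathbf y).
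$$

In the upper left block the integrand is $-t\mathbf W$ on $\mathbb R$ and $-\mathbf W$ on $H$. By (3.1) its integral is $-2t\mathbf U_{\mathbb R}-\mathbf U_H$, as required.

In the position of the column $g_t(y_j)$ the integrand is $-f(v)\,\mathcal E(y_j,v)$. Its integral is $\epsilon f(y_j)$ if $y_j$ is real and $0$ otherwise, which is $\frac d{dt}g_t(y_j)$.

All other entries above the diagonal vanish on both sides. The integrals converge absolutely by the assumptions of Section 3. ∎

This completes the proof of Theorem 1.

### 6.2 The Proof of Theorem 4

Let $h_k(z)=z^ke^{-z^2/2}$, so that $-h_k'=h_{k+1}-kh_{k-1}$. The polynomials in the next lemma are due to Forrester and Nagao [8]. We verify their skew-orthogonality by an integration by parts, in the spirit of the Hermitian case [1].

**Lemma 7.** *Let $q_{2j}=z^{2j}$ and $q_{2j+1}=z^{2j+1}-2jz^{2j-1}$. The only nonzero entries of $\mathbf U$ above the diagonal are $\langle q_{2j}|q_{2j+1}\rangle=2\sqrt{2\pi}\,(2j)!$.*

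*Proof.* We compute $\langle z^a\,|\,z^{b+1}-bz^{b-1}\rangle$. On $\mathbb R$ the operator $\epsilon$ is antisymmetric and $\epsilon(-h_b')=h_b$, so the real line contributes $2\int_{\mathbb R}h_ah_b$.

Write $z=x+iy$ and $\Phi=h_a(z)h_b(\bar z)$, so that $h_a(z)h_b'(\bar z)=\frac12(\partial_x+i\partial_y)\Phi$. The non-real points contribute

$$
\begin{aligned}
-2i\int_{\mathbb C}\operatorname{sgn}(y)\,\kappa(z)^2\,h_a(z)h_b'(\bar z)\,dx\,dy
&=\int_{\mathbb C}\operatorname{sgn}(y)\operatorname{erfc}(\sqrt2|y|)\,\partial_y\Phi\,dx\,dy\\
&=-2\int_{\mathbb R}h_ah_b+\frac{2\sqrt2}{\sqrt\pi}\int_{\mathbb C}z^a\bar z^{\,b}e^{-|z|^2}dx\,dy .
\end{aligned}
$$

Here we integrated by parts in each half plane; all integrands have Gaussian decay. The boundary term cancels the real contribution, leaving $2\sqrt{2\pi}\,b!\,\delta_{ab}$.

Taking $b=2j$ gives every $\langle q_n|q_{2j+1}\rangle$. Also $\langle q_{2j}|q_{2k}\rangle=0$, because its integrand is odd under $\gamma\mapsto-\bar\gamma$. ∎

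*Proof of Theorem 4.* Let $\psi_n=q_ne^{-z^2/2}$ and $J_k(z)=\int_0^zh_k$. On $\mathbb R$ we have $\epsilon\psi_n=\Psi_n$, where $\Psi_{2j}=-J_{2j}$ and $\Psi_{2j+1}=h_{2j}$. These are entire functions with $\Psi_n'=-\psi_n$. Writing $\mathbf U^{-\mathsf T}=[\mu_{nn'}]$, set

$$
\sigma(z,z')=2\sum_{n,n'}\mu_{nn'}\,\psi_n(z)\Psi_{n'}(z').
$$

Then $D(z,z')=2\sum\mu_{nn'}\psi_n(z)\psi_{n'}(z')$. Antisymmetry of $\mu$ gives $\int_x^{x'}\sigma(\tau,x')\,d\tau=IS_N(x,x')$. For $z\in H$ and $\chi=e^{i\operatorname{Im}(z^2)/2}$,

$$
\widetilde q_n(z)=\chi\,\kappa(z)\psi_n(z),\qquad \epsilon\widetilde q_n(z)=\chi^{-1}\,i\kappa(z)\psi_n(\bar z).
$$

By (3.2), $[K_N(y_j,y_k)]$ is obtained from $[K^\sigma(y_j,y_k)]$ by multiplying the two rows and the two columns of each non-real point by $\chi$ and $\chi^{-1}$. The Pfaffians therefore agree.

It remains to identify $\sigma$. By Lemma 7,

$$
\sqrt{2\pi}\,\sigma(z,z')=\sum_{j=0}^{N/2-1}\frac{h_{2j}(z)h_{2j}(z')+\big(h_{2j+1}(z)-2j\,h_{2j-1}(z)\big)J_{2j}(z')}{(2j)!}.
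$$

In the terms containing $h_{2j-1}(z)$, $j\geq1$, substitute $J_{2j}=(2j-1)J_{2j-2}-h_{2j-1}$. The sum telescopes to

$$
\sum_{k=0}^{N-2}\frac{h_k(z)h_k(z')}{k!}+\frac{h_{N-1}(z)J_{N-2}(z')}{(N-2)!}.
$$

This proves (5.1), and differentiating in $z'$ gives (5.2). ∎

### 6.3 The Proofs of Theorems 5 and 6

By Stirling's formula, $c_N:=N^{N-3/2}e^{-N}/(N-2)!\to1/\sqrt{2\pi}$.

**Lemma 8.** *Locally uniformly in $a\in\mathbb C$, $\theta_N(pN+a\sqrt N)$ tends to $1$ if $0\le p<1$, and to $\frac12\operatorname{erfc}(a/\sqrt2)$ if $p=1$.*

*Proof.* The value at $a=0$ is the probability that a Poisson variable of mean $pN$ is at most $N-2$. It tends to $1$ for $p<1$ by the law of large numbers, and to $\frac12$ for $p=1$ by the central limit theorem.

With $\tau=p+a/\sqrt N$, the derivative in $a$ is $-c_N\tau^{N-2}e^{N(1-\tau)}$. For $p<1$ it tends to $0$, since $pe^{1-p}<1$. For $p=1$ it tends to $-e^{-a^2/2}/\sqrt{2\pi}$, by expanding $\log\tau$. Both limits are locally uniform, and we integrate from $0$ to $a$. ∎

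**Lemma 9.** *Let $r_N(z,z')$ be the second term of (5.1). Locally uniformly in $s,s'\in\mathbb C$, $r_N(u\sqrt N+s,u\sqrt N+s')$ tends to $0$ if $-1<u<1$, and to $\frac1{4\sqrt\pi}e^{-s^2}\operatorname{erfc}(-us')$ if $u=\pm1$.*

*Proof.* Define the even entire function $\omega_N$ by $\omega_N(\tau\sqrt N)=\tau^{N-2}e^{N(1-\tau^2)/2}$. Then

$$
r_N(z,z')=\frac{c_N}{\sqrt{2\pi}}\,\frac z{\sqrt N}\,\omega_N(z)\int_0^{z'}\omega_N .
$$

As in Lemma 8, $\omega_N(u\sqrt N+s)$ tends locally uniformly to $0$ if $|u|<1$, and to $e^{-s^2}$ if $u=\pm1$.

For $0<\tau\le1$ we have $\log\tau+\frac12(1-\tau^2)\le-(1-\tau)^2$. Hence $0\le\omega_N(\sqrt N-s)\le e^{1-s^2/2}$ for $0\le s\le\sqrt N$ and $N\ge4$. Dominated convergence gives $\int_0^{\sqrt N}\omega_N\to\sqrt\pi/2$.

Thus $\int_0^{u\sqrt N+s'}\omega_N$ stays locally bounded if $|u|<1$. If $u=\pm1$, it tends locally uniformly to

$$
u\frac{\sqrt\pi}2+\int_0^{s'}e^{-\tau^2}d\tau=u\frac{\sqrt\pi}2\operatorname{erfc}(-us').
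$$

The lemma follows in both cases. ∎

*Proof of Theorems 5 and 6.* Write $z=u\sqrt N+s$ and $z'=u\sqrt N+s'$.

Suppose first that $u$ is real. Then $zz'=u^2N+u(s+s')\sqrt N+ss'$. By Lemmas 8 and 9, $\sigma_N(z,z')$ converges to the stated $\sigma(s,s')$ locally uniformly on $\mathbb C^2$. The functions are entire, so their derivatives converge too, as do their integrals over bounded intervals. The construction of $K^\sigma$ commutes with real translations, and part 1 of each theorem follows from Theorem 4.

Now let $u\in H$, so that $z,z'\in H$ for large $N$. We use the original kernel $K_N$. By (5.2) and the expression for $D$ in Section 6.2, for all complex $\gamma,\gamma'$,

$$
DS_N(\gamma,\gamma')=\frac{\gamma'-\gamma}{\sqrt{2\pi}}\,\phi(\gamma)\phi(\gamma')\,e^{\gamma\gamma'}\theta_N(\gamma\gamma').
$$

Moreover $S_N(z,z')=i\,DS_N(z,\bar z')$ and $IS_N(z,z')=-DS_N(\bar z,\bar z')$. From $\operatorname{erfc}(x)\sim e^{-x^2}/(x\sqrt\pi)$ we get

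$$
\phi(z)\phi(z')\sim\frac{e^{-(|z|^2+|z'|^2)/2}}{\sqrt{2\pi N}\,\operatorname{Im}u}.
$$

Since $|e^\zeta\theta_N(\zeta)|\le e^{|\zeta|}$ and $z'-z$ is fixed, both $DS_N(z,z')$ and $IS_N(z,z')$ are $O(N^{-1/2})$. On the other hand $i(\bar z'-z)\sim2\sqrt N\operatorname{Im}u$, so

$$
S_N(z,z')=(1+o(1))\;e^{i\sqrt N\operatorname{Im}(s\bar u)}\;G(s,s')\,\theta_N(z\bar z')\;e^{-i\sqrt N\operatorname{Im}(s'\bar u)}.
$$

Here $z\bar z'=|u|^2N+(s\bar u+\bar s'u)\sqrt N+s\bar s'$, so Lemma 8 gives the limit of $\theta_N(z\bar z')$. In particular $S_N(z,z')$ is bounded.

With the $DS_N$ and $IS_N$ entries set to zero, the Pfaffian in Theorem 1 equals $\det[S_N(y_j,y_k)]$. Hence $R(\mathbf y)=\det[S_N(y_j,y_k)]+o(1)$. The oscillating factors cancel in the determinant, which proves part 2 of each theorem. ∎

## Appendix A. Ensembles of Odd Size

The case of odd $N$, left aside in [3] and treated in [16, 14], needs one more index. Insert it in $\mathbf B_t(\mathbf y)$ after the first $N$, and treat it as the second index of a real point at $-\infty$. Its column thus begins with $\frac t2\int_{\mathbb R}f$. To the right of the diagonal, its row has the entry $-\frac12$ at the second index of each real $y_j$, and zeros elsewhere.

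The proof of Proposition 3 applies unchanged to $\operatorname{Pf}\mathbf B_t$. In the proof of Proposition 2 we move $\ell+1$ indices, and $\ell$ is odd when $\mathbf V$ is square. The permutation then has sign $(-1)^{(\ell+1)/2}$, and the second summand has Pfaffian $(-\frac12)^{(\ell+1)/2}$. Hence

$$
\operatorname{Pf}\mathbf B_0(\mathbf y)=(-1)^{N(N-1)/2}\,2^{-1/2}\,\Omega(\mathbf y).
$$

Taylor's formula shows that $\mathbf C=\mathbf B_1(\varnothing)$ is invertible and that $R(\mathbf y)=\operatorname{Pf}\mathbf B_1(\mathbf y)/\operatorname{Pf}\mathbf C$. By (4.1), $R(\mathbf y)=\operatorname{Pf}[K_N(y_j,y_k)]$ with

$$
K_N(\gamma,\gamma')=\mathbf a(\gamma)^{\mathsf T}\mathbf C^{-1}\mathbf a(\gamma')+\begin{bmatrix}0&0\\0&\mathcal E(\gamma,\gamma')\end{bmatrix},\qquad
\mathbf a(\gamma)=\begin{bmatrix}f(\gamma)&\epsilon f(\gamma)\\0&-\frac12\mathbf 1_{\mathbb R}(\gamma)\end{bmatrix}.
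$$
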